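\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\KK}{\mathbf{K}}

\begin{document}

\title[Koszulity by cones]{A short proof that the Koszul property
is a topological invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadofsky and Shelton proved that the quadratic algebra $R(X)$ of a pure
regular cell complex $X$, connected through codimension one faces, is
Koszul exactly when the reduced and local homology of $X$ vanish below
the top dimension. We give a short proof that starts from the relations
of $R(X)$.

The quadratic dual of $R(X)$ is a monoid algebra. We attach a cone to
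each nonidentity element of the monoid, and the chain complexes of these
cones add up to a free resolution. This recovers a resolution of Shelton
without the basis theorem for splitting algebras and without the case
analysis in his proof of exactness.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a nonempty finite regular cell complex $X$ of
dimension $d$. Cassidy, Phan and Shelton \cite{CPS} studied the Koszul
property for a quadratic $\KK$-algebra $R(X)$ built from the cells of
$X$, and Sadofsky and Shelton \cite{SS} found that this property depends
only on the underlying space. Our purpose is to give a simpler proof of
their theorem.

The statement requires two definitions. All homology has coefficients
in $\KK$, and $\tilde H_{-1}(\emptyset)=\KK$.

\begin{definition}
We call $X$ \emph{pure} if each cell is a face of a $d$-cell. We call a
pure $X$ \emph{connected through codimension one faces} if removing its
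$(d-2)$-skeleton $X^{(d-2)}$ leaves a path connected space.
\end{definition}

\begin{theorem}[Sadofsky--Shelton]\label{main}
Suppose $X$ is pure and connected through codimension one faces. The
algebra $R(X)$ is Koszul if and only if
\begin{enumerate}
\item $\tilde H_i(X)=0$ for all $i<d$, and
\item $H_i(X,X-\{p\})=0$ for all $p\in X$ and all $i<d$.
\end{enumerate}
\end{theorem}

We keep these hypotheses on $X$ from now on. Conditions (1) and (2) are
preserved by homeomorphisms. They can fail for a contractible complex,
and the appendix follows one such complex through the proof.

Here is the definition of $R(X)$. Let $P$ be the poset of nonempty
closed cells of $X$, with an extra greatest element $\hat 1$ to which we
assign dimension $d+1$. Since $X$ is regular and pure, every maximal
chain of $P$ has one element in each dimension $0,\dots,d+1$. Write
$x\to y$ if $y<x$ and $\dim y=\dim x-1$. Then $R(X)$ has degree one
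generators $r_x$ for $x\in P$, and relations
\[
r_xr_y=0\quad\text{unless } x\to y,
\qquad\qquad
r_x\sum_{y:\,x\to y}r_y=0 .
\]

The proof in \cite{SS} combines a cohomological criterion from
\cite{CPS} with an analysis of the singular sets of $X$. Kloefkorn and
Shelton \cite{KS}, also building on \cite{CPS}, extended the theorem to
uniform ranked posets, where the condition becomes the Cohen--Macaulay
property. Kloefkorn \cite{Kl} treated posets that need not be uniform.

The simplest earlier proof we know, and the closest to ours, is due to
Shelton \cite{Sh}. He realizes the quadratic dual as an associated
graded algebra of the splitting algebra of $P$ and writes down a complex
of free modules over it. He proves exactness with a contracting
homotopy, which is defined using the basis theorem of Gelfand, Retakh,
Serconek and Wilson \cite{GRSW} and is verified in five cases.

Our resolution is Shelton's, up to notation and signs, and the resulting
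formula for $\Tor$ (Proposition~\ref{tor}) is his as well. What we
contribute is a way of obtaining them that needs no splitting algebra,
no filtration of an algebra, no basis theorem and no calculation with
differentials. A two-case rule for reading a word (Lemma~\ref{ending})
produces a cone for each nontrivial monomial, and exactness is the
statement that cones are acyclic. Apart from basic homological algebra
and topology, we quote only the fact that quadratic duality preserves
the Koszul property.

\section{The quadratic dual and local homology}

A connected graded algebra $B$ is \emph{Koszul} if
$\Tor^B_{n,q}(\KK,\KK)=0$ whenever the homological degree $n$ differs
from the internal degree $q$. A quadratic algebra $T(V)/(W)$, with $V$
finite dimensional, is Koszul if and only if its dual
$T(V^*)/(W^\perp)$ is Koszul \cite[Chapter 2]{PP}.

Let $A$ be the dual of $R(X)$, and write $x$ for the generator dual to
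$r_x$. A tensor $\sum c_{xy}\,xy$ annihilates the relations of $R(X)$
exactly when $c_{xy}=0$ unless $x\to y$, and $\sum_y c_{xy}=0$ for each
$x$. So, as noted in \cite{KS}, the relations of $A$ are
\begin{equation}\label{relations}
xy=xz\qquad\text{whenever } x\to y \text{ and } x\to z .
\end{equation}
Thus $A$ is the algebra of the monoid $M$ with generators $P$ and
relations \eqref{relations}, graded by word length.

For $x\in P$, let $\partial x$ be the subcomplex of $X$ formed by the
cells $y<x$. It has dimension $\dim x-1$. It is a sphere if $x$ is a
cell (empty if $x$ is a vertex), and $\partial\hat 1=X$. Recall that the
\emph{order complex} of a poset is the simplicial complex of its chains.

\begin{definition}
For a finite regular cell complex $Y$ and $k\ge0$, let $Y_k$ be the
order complex of the poset of cells of $Y$ of dimension at least $k$.
\end{definition}

These complexes detect both the local homology of $X$ and the syzygies
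of $A$.

\begin{proposition}\label{local}
For a finite regular cell complex $Y$ and an integer $c$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\tilde H_i(Y)=0$ for $i<c$, and $H_i(Y,Y-\{p\})=0$ for all
$p\in Y$ and $i<c$.
\item[(b)] $\tilde H_i(Y_k)=0$ whenever $k\ge0$ and $i+k<c$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{cf.\ \cite[Theorem 1.1]{Sh}}]\label{tor}
For $i\ge-1$,
\[
\Tor^A_{i+2}(\KK,\KK)\cong
\bigoplus_{x\in P}\ \bigoplus_{k=0}^{\dim x}
\tilde H_i\bigl((\partial x)_k\bigr),
\]
where the summand indexed by $(x,k)$ has internal degree $\dim x-k+1$.
\end{proposition}

We prove these in Sections~\ref{subdivision} and~\ref{syzygies}, after
deducing the theorem from them.

\begin{proof}[Proof of Theorem~\ref{main}]
A summand in Proposition~\ref{tor} has internal degree $i+2$ exactly
when $i+k=\dim\partial x$, and it vanishes for dimension reasons when
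$i+k>\dim\partial x$. So $A$, or equivalently $R(X)$, is Koszul if and
only if every $Y=\partial x$ satisfies (b) with $c=\dim Y$. (Values
$k>\dim x$ impose no condition in (b), since they force $i<-1$.) By
Proposition~\ref{local} we may replace (b) by (a). A sphere of dimension
$c$ satisfies (a). This leaves only $\partial\hat1=X$, for which (a)
consists of conditions (1) and (2).
\end{proof}

\begin{remark}
Let $e\ge0$. Taking $c=\dim Y-e$ in this proof shows that
$\Tor^A_{n,q}(\KK,\KK)=0$ for all $q>n+e$ if and only if the groups in
(1) and (2) vanish for $i<d-e$. So the largest value of $q-n$ on the
support of $\Tor^A(\KK,\KK)$ is also a homeomorphism invariant of $X$.
\end{remark}

\section{Preliminary results on subdivisions}\label{subdivision}

The complex $Y_0$ is the barycentric subdivision of $Y$. A homeomorphism
$Y_0\cong Y$ is built one cell at a time, by regarding each closed cell
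$\sigma$ as the cone on $\partial\sigma$ \cite[Chapter III]{LW}. Since
$\sigma$ is a ball, the apex $p_\sigma$ may be any point of its interior.

The next proof combines the description of local homology by links, as
in \cite{Mu}, with an exact sequence used in \cite[\S6]{KS} and
\cite[\S4]{Sh}.

\begin{proof}[Proof of Proposition~\ref{local}]
For a $k$-cell $\sigma$, let $L_\sigma$ be the order complex of the
cells of $Y$ strictly above $\sigma$. The link of $p_\sigma$ in $Y_0$ is
the join of $L_\sigma$ with the $(k-1)$-sphere $(\partial\sigma)_0$, so
\[
H_{i+k}(Y,Y-\{p_\sigma\})\cong
\tilde H_{i+k-1}(S^{k-1}*L_\sigma)\cong\tilde H_{i-1}(L_\sigma).
\]
The simplices of $Y_k$ outside $Y_{k+1}$ are the chains whose least
element is a $k$-cell. Deleting that element gives
$H_i(Y_k,Y_{k+1})\cong\bigoplus_{\dim\sigma=k}\tilde H_{i-1}(L_\sigma)$.
The exact sequence of the pair therefore reads
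\begin{equation}\label{les}
\tilde H_i(Y_k)\to
\bigoplus_{\dim\sigma=k}H_{i+k}(Y,Y-\{p_\sigma\})\to
\tilde H_{i-1}(Y_{k+1})\to\tilde H_{i-1}(Y_k).
\end{equation}

The first half of (a) is the case $k=0$ of (b). Now let $i+k<c$. If (b)
holds, the first and third terms of \eqref{les} vanish, and hence so
does the second. Every point of $Y$ can serve as some $p_\sigma$, so (a)
follows. If (a) holds, the second term vanishes, and the fourth vanishes
by induction on $k$. Hence the third vanishes, which is (b) for $k+1$.
\end{proof}

\section{Syzygies described by cones}\label{syzygies}

\subsection{A path is determined by its first letter and its length}

A \emph{type} is a pair $(x,k)$ with $x\in P$ and $0\le k\le\dim x$. A
\emph{path} of type $(x,k)$ is a word $x_0x_1\cdots x_n$ with
$x=x_0\to x_1\to\dots\to x_n$ and $\dim x_n=k$. It has $\dim x-k+1$
letters. By extending to a maximal chain of $P$, we can find a path of
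type $(x,k)$ through any given $y\le x$ with $\dim y\ge k$.

The following lemma is our only use of the connectivity of $X$.

\begin{lemma}\label{paths}
All paths of type $(x,k)$ represent the same element $[x,k]$ of $M$.
\end{lemma}

\begin{proof}
We induct on the number of letters. One letter is trivial and two
letters is \eqref{relations}. A longer path represents $x[y,k]$, where
$y$ is its second letter. If $x\to y\to z$ and $x\to y'\to z$, then
\[
x[y,k]=xy[z,k]=xy'[z,k]=x[y',k].
\]
Put $m=\dim\partial x\ge1$. It now suffices to join any two $m$-cells of
$\partial x$ by a sequence of $m$-cells in which neighbors share an
$(m-1)$-face. If $\partial x$ is a sphere this is possible, because the
graph $(\partial x)_{m-1}$ is connected by Proposition~\ref{local} with
$c=m$. If it were impossible for $\partial\hat1=X$, the $d$-cells would
fall into two nonempty classes with no $(d-1)$-face in common. Their
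unions would be closed sets covering $X$ and meeting only within
$X^{(d-2)}$, and $X-X^{(d-2)}$ would be disconnected.
\end{proof}

\subsection{The paths in which a word can end}

\begin{lemma}\label{cancel}
If $ub=vb$ in $M$, then $u=v$.
\end{lemma}

\begin{proof}
Take two words that differ by one application of \eqref{relations}, and
delete the last letter of each. The results are identical or still
differ by that application. So deletion of the last letter is well
defined on $M-\{1\}$. Apply it once for each letter of $b$.
\end{proof}

\begin{lemma}\label{ending}
For each $w\in M-\{1\}$ there is a type $s(w)=(x,k)$ such that, for
every type $(y,l)$,
\[
w\in M[y,l]\quad\Longleftrightarrow\quad l=k\ \text{ and }\ y\le x .
\]
\end{lemma}

\begin{proof}
Define $s$ on nonempty words by reading from left to right. For a letter
$y$ put $s(y)=(y,\dim y)$, and if $s(u)=(x,k)$ put
\[
s(uy)=\begin{cases}
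(x,k-1)&\text{if } y<x \text{ and } \dim y=k-1,\\
(y,\dim y)&\text{otherwise.}
\end{cases}
\]
For any word $u$, possibly empty, we have $s(uy)=(t,\dim y)$ for some
$t\ge y$. If we go on to read a path $yy_1\cdots y_n$ of type $(y,l)$,
each $y_j$ falls under the first case, so
\begin{equation}\label{reading}
s(uyy_1\cdots y_n)=(t,l).
\end{equation}
In particular $s(uyz)=s(uyz')$ whenever $y\to z$ and $y\to z'$, and this
equality persists as further letters are read. Hence $s$ is well defined
on $M-\{1\}$, and \eqref{reading} proves the implication $\Rightarrow$.

For the converse, note that $[x,k]\,y=[x,k-1]$ in the first case of the
rule (choose a path from $x$ to $y$), while $y=[y,\dim y]$ in the
second. By induction on length, $s(w)=(x,k)$ implies $w\in M[x,k]$.
Finally, if $y\le x$ and $\dim y\ge k$, a path through $y$ shows that
$[x,k]\in M[y,k]$.
\end{proof}

\subsection{The cones form a free resolution}

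We check exactness one monomial at a time, as Bayer and Sturmfels do for
cellular resolutions \cite{BS}. Related resolutions are known for
Garside monoids \cite{CMW,DL,JN}, where the greatest simple divisor of
an element plays the part of $s(w)$.

\begin{proof}[Proof of Proposition~\ref{tor}]
For a type $(x,k)$, let $\Delta(x,k)$ be the order complex of
$\{y\le x:\dim y\ge k\}$. This is the cone on $(\partial x)_k$ with apex
$x$. For $w\in M-\{1\}$ with $s(w)=(x,k)$, put $\Delta_w=\Delta(x,k)$.
Here $k$ is the dimension of the last letter of $w$, and by
Lemma~\ref{ending} the vertices of $\Delta_w$ are the $y$ for which
$w\in M[y,k]$. Hence $\Delta_w\subseteq\Delta_{aw}$ for all $a\in M$.

Form the direct sum of simplicial chain complexes
\[
F=\bigoplus_{w\in M-\{1\}}C_*(\Delta_w),
\]
with simplices oriented by the order of $P$. Write $(w,\tau)$ for the
simplex $\tau$ in the summand $w$, and let its internal degree be the
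length of $w$. The rule $a\cdot(w,\tau)=(aw,\tau)$ makes $F$ a complex
of graded left $A$-modules. Since cones are acyclic, the augmentation
sending each vertex of $\Delta_w$ to $w$ makes $F$ a resolution of
$A_+=\bigoplus_{w\ne1}\KK w$.

To see that $F$ is free, group the elements $(w,\tau)$ according to
$\tau$ and the dimension $k$ of the last letter of $w$. If $x$ is the
greatest element of $\tau$, then by Lemma~\ref{ending} the group
consists of all $(w,\tau)$ with $w\in M[x,k]$. By Lemma~\ref{cancel} it
spans a free module on $([x,k],\tau)$. Thus $F$ has one free generator
$([x,k],\tau)$, of internal degree $\dim x-k+1$, for each type $(x,k)$
and each simplex $\tau$ of $\Delta(x,k)$ containing $x$.

In the boundary of this generator, the faces containing $x$ are again
generators. The face omitting $x$, if nonempty, has greatest element
$y<x$. It lies in $A_+F$, because $[x,k]$ is longer than $[y,k]$.
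Therefore
\[
\KK\otimes_AF\cong\bigoplus_{(x,k)}
C_*\bigl(\Delta(x,k),(\partial x)_k\bigr).
\]
Take homology in degree $i+1$. The left side gives
$\Tor^A_{i+1}(\KK,A_+)\cong\Tor^A_{i+2}(\KK,\KK)$. Since $\Delta(x,k)$
is a cone, the summand $(x,k)$ on the right gives
$\tilde H_i((\partial x)_k)$.
\end{proof}

\appendix
\section{An example of a nonlinear syzygy}

The following complex is taken from \cite[Example 5.9]{CPS} and
\cite{SS}. It is not needed for the proof.

\begin{example}
Form $X$ from two copies of the tetrahedron $v_0v_1v_2v_3$ by gluing
them along the triangle $v_0v_1v_2$ and along the edge $v_0v_3$. Then
$X_0\cong X$ is contractible, $X_2$ is a tree, and $X_3$ is two points.
The link $L_{v_0}$ is homotopy equivalent to a circle, and the links of
the other three vertices are contractible. By \eqref{les}, the only
nonzero reduced homology group of $X_1$ is $\tilde H_1(X_1)\cong\KK$.
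So the only nonzero group $\Tor^A_{n,q}(\KK,\KK)$ with $n\ne q$ is
$\Tor^A_{3,4}(\KK,\KK)\cong\KK$, contributed by the type $(\hat1,1)$.
\end{example}

\end{document}
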